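\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\surf{{\cal L}}
\def\T{{\cal T}}
\def\Scal{{\cal S}}
\def\Fcal{{\cal F}}
\def\Ecal{{\cal E}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\per{{\mathbb B}}
\def\ii{{\rm i}}
\def\Pic{{\rm Pic}}
\def\tv{{\bf e}}

\begin{document}

\title{On modular invariance and singularities\\ of higher genus sigma-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
The aim of this paper is to determine how regular, and how close to modular invariant, a higher genus sigma-function can be. The odd sigma-function of Korotkin and Shramchenko is singular on the theta-null divisor and is invariant up to a root of unity of degree $8N$, where $N$ is the number of non-vanishing theta-constants. We prove that for $g\geq5$ a sigma-function invariant up to roots of unity exists outside an analytic subset of the spin moduli space if and only if this subset contains a hypersurface, and for each such subset we find the smallest possible degree of the root. The same holds for $g=3,4$ if the subset does not depend on the spin structure.

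We also compute the exact degree for the function of Korotkin and Shramchenko, on generic and on hyperelliptic surfaces. For surfaces with a marked point we give an explicit odd sigma-function which is exactly invariant and is regular across the theta-null divisor. It is singular for only $g-1$ positions of the marked point, and this number is optimal.

\tableofcontents

\section{Introduction}

The Weierstrass function $\sigma$ differs from the Jacobi function $\theta_1$ by a constant and the exponential of a quadratic form. These two factors remove the dependence on a basis of cycles, and they do so without creating singularities on the moduli space. In higher genus the two requirements compete with each other.

Higher genus sigma-functions go back to Klein \cite{Klein}. For $(n,s)$-curves, and for other families with a fixed Weierstrass semigroup, the theory is built from the equation of the curve; see \cite{BEL,KMP}. A definition for an arbitrary Riemann surface $\surf$ was given by Korotkin and Shramchenko \cite{KS}. Let $\per$ be the matrix of $b$-periods, and let $2\omega_1$ be the matrix of $a$-periods of a basis of holomorphic differentials. For an even characteristic $m$ put $\theta[m]=\theta[m](0|\per)$ and
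\be
(\Lambda_m)_{ij}=-\frac{1}{4\,\theta[m]}\,\frac{\partial^2\theta[m](z|\per)}{\partial z_i\partial z_j}\Big|_{z=0}\;.
\label{Lm}
\ee
Let $\Fcal$ be the product of the $N$ theta-constants which do not vanish on $\surf$. The function attached in \cite{KS} to an odd spin structure $\chi$ with characteristic $\beta$ is
\be
\sigma_\chi(u)=\Fcal^{-3/N}\det(2\omega_1)\,e^{2z^t\Lambda z}\,\theta[\beta](z|\per),\qquad
z=(2\omega_1)^{-1}u,\qquad \Lambda=\frac1N\sum_m\Lambda_m\;.
\label{KSsigma}
\ee
The main theorem of \cite{KS} states that $\sigma_\chi^{8N}$ is modular invariant. The authors ask whether this root of unity can be controlled better. They also point out that $\sigma_\chi$ becomes singular when one of the theta-constants tends to zero.

Nakayashiki \cite{Nak} obtained exact invariance by replacing the constant in (\ref{KSsigma}) with the inverse of a derivative of $\theta[\beta]$. His quadratic form is that of (\ref{KSsigma}) plus an arbitrary invariant term, which leaves open the question of where its singularities have to be. Here we treat the constant and the quadratic form together, and obtain three results.

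First, we describe all possible singular sets. We replace Klein's average $\frac1N\sum\Lambda_m$ by a sum $\sum c_m\Lambda_m$ with weights that depend on moduli and satisfy $\sum c_m=1$. The weights can be chosen so as to cancel the poles on the theta-null divisor and move them to {\it any} given hypersurface. For $g\geq3$ they cannot be removed altogether. For each singular set, the smallest degree of the root of unity is the order of an explicit element of a Picard group (Theorem \ref{main}). The statement is complete for $g\geq5$; for $g=3,4$ we prove it only for singular sets which do not depend on the spin structure. The simplest example is
\be
\sigma(u)=\Ecal^{-3/8}\det(2\omega_1)\,e^{2z^t\Lambda z}\,\theta[\beta](z|\per),\qquad
\Ecal=\sum_m\theta[m]^8,\qquad\Lambda=\frac1\Ecal\sum_m\theta[m]^8\Lambda_m\;,
\label{Esigma}
\ee
whose eighth power is invariant in every genus.

Second, we answer the question of \cite{KS} about the function (\ref{KSsigma}) itself. For $g\geq2$ the smallest $n$ such that $\sigma_\chi^n$ is single-valued and invariant equals
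\be
{\rm lcm}\Big(8,\frac{N}{\gcd(N,6)}\Big)\ \ \mbox{on generic surfaces},\qquad
\frac{8(2g+1)}{\gcd(g-1,6)}\ \ \mbox{on hyperelliptic surfaces}
\label{degrees}
\ee
(Theorems \ref{generic} and \ref{hyper}). For $g\geq5$ no other sigma-function with the same domain and homogeneity has a smaller degree on generic surfaces.

Third, we use a marked point $x_0$ to carry the normalization $\sigma'(u)=1+O(u^4)$ to any genus. This fixes both the constant and the quadratic form. The resulting function is explicit and exactly invariant. It is holomorphic in all moduli wherever $H^0(\chi(-x_0))=0$, whether or not theta-constants vanish (Theorem \ref{pointed}). On a generic surface it excludes $g-1$ positions of $x_0$, and we show that this is the minimum. Its constant is the one of \cite{Nak}; the new ingredient is the quadratic form. For hyperelliptic curves, periods of algebraic differentials of the second kind were expressed through derivatives of theta-functions in \cite{EEE,Eilers}.

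In Section \ref{summary} we list the known facts that we use. Section \ref{Wsigma} fixes the meaning of a sigma-function on a domain in the moduli space. In Section \ref{aux} we construct the weights $c_m$ and show that singularities are unavoidable. Section \ref{prescribed} contains the main theorem, and Section \ref{root} treats the function (\ref{KSsigma}). The marked point appears in Section \ref{marked}, and hyperelliptic surfaces in Section \ref{sechyper}.

\section{Theta-functions and moduli spaces: summary}
\label{summary}

All characteristics $\beta=[\beta_1,\beta_2]$ below have entries in $\{0,1/2\}$, and
$$
\theta[\beta](z|\per)=\sum_{k\in\Z^g}\exp\{\pi\ii(k+\beta_1)^t\per(k+\beta_1)+2\pi\ii(k+\beta_1)^t(z+\beta_2)\}\;.
$$
Except in Section \ref{sechyper}, $m$ runs over all even characteristics, and $N=2^{g-1}(2^g+1)$.

Let $\T$ be the Teichm\"uller space and $\Gamma$ the mapping class group. A point $\tau\in\T$ gives a surface with a canonical basis of cycles. The point $\gamma\tau$ gives the same surface, with the basis changed by a symplectic matrix with blocks $A,B,C,D$. Put $J=J_\gamma(\tau)=C\per+D$. Then $\per^\gamma=(A\per+B)J^{-1}$, the matrix $J^{-1}C$ is symmetric, and \cite{Igusa}
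\be
\theta[\gamma\beta]((J^t)^{-1}z|\per^\gamma)=j\,e^{\pi\ii z^tJ^{-1}Cz}\,\theta[\beta](z|\per),\qquad j^8=(\det J)^4\;,
\label{thgam}
\ee
where $j$ is holomorphic on $\T$ and does not depend on $z$.

The Dehn twist along $a_1$ has $J=I$ and $\per^\gamma=\per+E_{11}$, where $E_{11}$ is the matrix unit. If the first entry of $\beta_1$ is $1/2$, the series shows that
\be
\theta[\beta](z|\per+E_{11})=e^{\pi\ii/4}\,\theta[\beta](z|\per)\;.
\label{twist}
\ee
If this entry is $0$, the twist changes $\beta$, and its square leaves $\theta[\beta]$ unchanged.

Denote by $\Gamma_\beta$ the stabilizer of $\beta$, and by $\Gamma(l)$ the subgroup of level $l$; thus $\Gamma(2)\subset\Gamma_\beta$. The orbifold $\Scal=\T/\Gamma_\beta$ is the moduli space of surfaces with a spin structure of the parity of $\beta$. Characteristics of equal parity are conjugate, so for $g\geq2$ we may assume that $\Gamma_\beta$ contains the twist (\ref{twist}).

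A {\it modular form of weight $k$} for a subgroup of $\Gamma$ is a holomorphic function on $\T$ with $f(\gamma\tau)=(\det J)^kf(\tau)$. We say that a function has {\it type $(a,b)$} if
$$
f(\gamma\tau)=j^a(\det J)^bf(\tau),\qquad\gamma\in\Gamma_\beta\;.
$$
Such functions are sections of the line bundle $a\Theta+b\lambda$ on $\Scal$. Here $\lambda$ is the Hodge bundle, and $\Theta$ is the restriction of the bundle of the theta-divisor to the zero section of the Jacobian. By $\Pic$ we mean the group of algebraic line bundles on an orbifold, written additively.

For $g\geq3$ the group $\Gamma$ is perfect \cite{FM}, and the following facts hold.

\begin{enumerate}[(F1)]
\item $\Pic(\T/\Gamma)=\Z\lambda$ \cite{AC}. For $g\geq5$ the group $\Pic(\T/\Gamma(2))$ modulo torsion is infinite cyclic, and $\lambda$ is four times a generator \cite{Putman}.
\item $H^1(\Gamma_\beta,\Z)=0$, and therefore $c_1:\Pic(\Scal)\to H^2(\Gamma_\beta,\Z)$ is injective \cite{Hain}.
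\item Every line bundle on the generic curve over the function field of $\T/\Gamma(2)$ is a power of a theta-characteristic multiplied by a bundle of order at most two \cite{Hain}.
\item The divisor of $\Fcal$ on $\T$ is twice a reduced divisor, and so is the divisor of each $\theta[m]$ \cite{Teix,Tsu,Farkas}.
\end{enumerate}

\section{Weierstrass sigma-function and its analogues}
\label{Wsigma}

Following \cite{KS}, we single out five properties of the elliptic function $\sigma(u;\omega_1,\omega_2)$.

\begin{enumerate}[A.]
\item It is entire in $u$.
\item It is quasi-periodic, with quasi-periods satisfying the Legendre relation.
\item It does not depend on the canonical basis of cycles.
\item It is holomorphic in the moduli, and for no value of them does it vanish identically.
\item It is normalized at the origin: $\sigma'(u)=1+O(u^4)$.
\end{enumerate}

In genus $g$ we allow an arbitrary basis $v_1^0,\dots,v^0_g$ of holomorphic differentials. It is determined by its matrix of $a$-periods $2\omega_1$, and its matrix of $b$-periods is $2\omega_2=2\omega_1\per$. A change of cycles acts by $(\tau,\omega_1)\mapsto(\gamma\tau,\omega_1J^t)$. A symmetric matrix $\Lambda$ defines quasi-periods
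$$
\eta_1=(\omega_1^t)^{-1}\Lambda,\qquad\eta_2=(\omega_1^t)^{-1}\Big(\Lambda\per-\frac{\pi\ii}{2}I\Big),
$$
and property B reads
$$
\sigma(u+2\omega_rk)=e^{2\pi\ii\beta_r^tk}\,e^{2(u+\omega_rk)^t\eta_rk}\,\sigma(u),\qquad k\in\Z^g,\quad r=1,2\;.
$$
With $z=(2\omega_1)^{-1}u$, this says that $e^{-2z^t\Lambda z}\sigma$ has the quasi-periodicity of $\theta[\beta]$. The functions with properties A and B are therefore exactly the functions
\be
\sigma(u)=c\,e^{2z^t\Lambda z}\,\theta[\beta](z|\per)=c\,e^{\frac12u^t\eta_1\omega_1^{-1}u}\,\theta[\beta](z|\per)\;.
\label{shape}
\ee
We say that $\sigma$ has {\it weight} $w\in\Z$ if $\sigma(Qu;Q\omega_1)=(\det Q)^w\sigma(u;\omega_1)$ for $Q\in GL(g,\C)$. The Weierstrass function and (\ref{KSsigma}) have weight $1$, and the even functions of \cite{KS} have weight $0$. Adding properties C and D, we arrive at the following notion.

\begin{definition}\label{defsig}
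Let $Z\subset\T$ be a proper closed analytic subset invariant under $\Gamma_\beta$. A sigma-function of weight $w$ outside $Z$ is a function
\be
\sigma(u)=\varphi(\tau)\,(\det2\omega_1)^w\,e^{2z^t\Lambda(\tau)z}\,\theta[\beta](z|\per)
\label{general}
\ee
with the following properties. The symmetric matrix $\Lambda$ is holomorphic on $\T\setminus Z$. The factor $\varphi$ is holomorphic, nowhere zero and possibly multivalued on $\T\setminus Z$. Some power $\sigma^n$, $n\geq1$, is single-valued and $\Gamma_\beta$-invariant. The smallest such $n$ is called the degree of $\sigma$.
\end{definition}

Thus we always write $\sigma$ in bases of cycles in which the spin structure has the characteristic $\beta$; formula (\ref{thgam}) rewrites it in any other basis. Degree one means exact modular invariance.

\begin{lemma}\label{criterion}
The $n$th power of (\ref{general}) is single-valued and invariant if and only if $\varphi^{-n}$ is single-valued of type $(n,nw)$ and
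\be
\Lambda(\gamma\tau)=J\Lambda(\tau)J^t-\frac{\pi\ii}{2}\,CJ^t,\qquad\gamma\in\Gamma_\beta\;.
\label{law}
\ee
\end{lemma}

{\it Proof.} Continue $\sigma$ along a path $\ell$ from $\tau$ to $\gamma\tau$. By (\ref{thgam}), the ratio of the new function to the old one is
\be
\rho(\ell)\exp\Big\{2z^t\Big(J^{-1}\Lambda(\gamma\tau)(J^t)^{-1}-\Lambda(\tau)+\frac{\pi\ii}{2}J^{-1}C\Big)z\Big\},\qquad
\rho(\ell)=j\,(\det J)^w\,\frac{\varphi(\gamma\tau)}{\varphi(\tau)}\;.
\label{rho}
\ee
Its $n$th power equals $1$ exactly when the quadratic form vanishes and $\rho(\ell)^n=1$. $\Box$

The degree of $\sigma$ is the order of the group formed by the multipliers $\rho(\ell)$.

\section{Auxiliary objects}
\label{aux}

Throughout this section $g\geq3$.

\subsection{A partition of unity by theta-constants}

Let $M$ be the normal quasi-projective variety underlying $\T/\Gamma(2)$. The next lemma is a form of the classical fact that the Satake boundary of the moduli space of curves has codimension two.

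\begin{lemma}\label{satake}
There is a normal projective variety $X$, containing $M$ as an open subset with complement of codimension at least two, such that $\tau\mapsto(\theta[m]^8)_m$ extends to a finite morphism $\Psi:X\to{\mathbb P}^{N-1}$.
\end{lemma}

{\it Proof.} Let ${\cal A}^*$ and ${\cal A}^*(2)$ be the Satake compactifications of the moduli spaces of principally polarized abelian varieties of levels one and two. Let $X$ be the normalization, in the function field of $M$, of the closure of the Jacobian locus in ${\cal A}^*$. By the Torelli theorem and Zariski's main theorem, $M$ is open in $X$. Since $X$ is normal and ${\cal A}^*(2)\to{\cal A}^*$ is finite, the period map extends to a finite morphism $X\to{\cal A}^*(2)$.

Let $\overline M$ be the normalization of the Deligne--Mumford compactification in the same field. The period map extends to stable curves, sending such a curve to the Jacobian of its normalization \cite{Nam}. This gives a surjection $\overline M\to X$. Hence a point of $X\setminus M$ lies over a product of Jacobians of genera $h_1,\dots,h_r\geq1$, where $\sum h_i\leq g$ and all $h_i<g$. A factor of genus $h$ has $\max(3h-3,1)$ moduli. For $g\geq3$ the total is at most $3g-5$, which proves the claim about codimension.

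The $\theta[m]^8$ are Siegel forms of weight $4$ and level two, permuted by the symplectic group. In no genus do they have a common zero on the Siegel half-space \cite{Igusa}. Their restrictions to the standard boundary component of genus $h$ include all the corresponding forms of genus $h$ (the constant $1$ for $h=0$). So they have no common zero on ${\cal A}^*(2)$. The Hodge class is ample there, and therefore they define a finite morphism to ${\mathbb P}^{N-1}$. $\Box$

Put $L=\Psi^*{\cal O}(1)$; this bundle is ample. A modular form of weight $4k$ for $\Gamma(2)$ is a holomorphic section of $L^k$ over $M$. By normality it extends to $X$, where it is algebraic.

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item A non-zero modular form for $\Gamma(2)$ either has weight zero and is constant, or has positive weight and vanishes somewhere on $\T$.
\item Every analytic hypersurface in $M$ is algebraic.
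\item $M$ contains a compact curve.
\end{enumerate}
\end{corollary}

{\it Proof.} For (i), apply the ampleness of $L$ to the fourth power of the form, and note that every hypersurface of $X$ meets $M$. In (ii) the closure in $X$ is analytic by the Remmert--Stein theorem, and algebraic by Chow's theorem. For (iii), intersect $X$ with $3g-4$ general hyperplanes. $\Box$

\begin{lemma}\label{partition}
There is $k_0=k_0(g)$ such that every modular form $f$ for $\Gamma_\beta$ of weight $4k$, $k\geq k_0$, can be written as
\be
f=\sum_m\theta[m]^8\,G_m\;,
\label{fG}
\ee
where the $G_m$ are holomorphic on $\T$ and $G_{\gamma m}(\gamma\tau)=(\det J)^{4k-4}G_m(\tau)$ for $\gamma\in\Gamma_\beta$.
\end{lemma}

{\it Proof.} The sheaf $\Psi_*{\cal O}_X$ is coherent. By Serre's theorem, $\bigoplus_{k\geq0}H^0(X,L^k)$ is a finitely generated module over the homogeneous coordinate ring of ${\mathbb P}^{N-1}$, whose variables act as multiplication by the $\theta[m]^8$. Take $k_0$ larger than the degrees of the generators. Then (\ref{fG}) holds with modular forms $G_m$ of weight $4k-4$ for $\Gamma(2)$.

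For $\gamma\in\Gamma_\beta$, evaluate (\ref{fG}) at $\gamma\tau$ and use (\ref{thgam}). We find that the functions $(\det J_\gamma(\tau))^{4-4k}G_{\gamma m}(\gamma\tau)$ also satisfy (\ref{fG}). They depend only on the class of $\gamma$ in the finite group $\Gamma_\beta/\Gamma(2)$. Their average over this group has the required transformation property. $\Box$

\subsection{The matrix $\Lambda$ and its singularities}

\begin{proposition}\label{exist}
Let $f\not\equiv0$ and $G_m$ be as in (\ref{fG}). The matrix
\be
(\Lambda_f)_{ij}=-\frac{1}{4f}\sum_mG_m\,\theta[m]^7\,\frac{\partial^2\theta[m](z|\per)}{\partial z_i\partial z_j}\Big|_{z=0}
\label{Lf}
\ee
is holomorphic where $f\neq0$ and satisfies (\ref{law}).
\end{proposition}

{\it Proof.} Holomorphy is clear from the formula. Taking the Hessian of the logarithm of (\ref{thgam}) at $z=0$ gives
$$
\Lambda_{\gamma m}(\gamma\tau)=J\Lambda_m(\tau)J^t-\frac{\pi\ii}{2}\,CJ^t\;.
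$$
Now $\Lambda_f=\sum c_m\Lambda_m$ with $c_m=\theta[m]^8G_m/f$. These weights satisfy $\sum c_m=1$ and $c_{\gamma m}(\gamma\tau)=c_m(\tau)$. This gives (\ref{law}) where $f\Fcal\neq0$, and by continuity where $f\neq0$. $\Box$

The matrix in (\ref{KSsigma}) corresponds to $f=\Fcal^8$ and $c_m=1/N$.

Next we check that some singularities are necessary, even if more data are marked on the surface. The argument is the standard one for non-existence of a holomorphic connection on a positive bundle. The differential computed in it is known; see \cite{BCFP}.

\begin{proposition}\label{nogo}
No solution of (\ref{law}) is holomorphic outside an analytic subset of codimension at least two. This remains true if $\Lambda$ may also depend on $\omega_1$, on a point $x_0\in\surf$, and on a non-zero tangent vector $\tv$ at $x_0$.
\end{proposition}

{\it Proof.} By Hartogs' theorem such a $\Lambda$ is holomorphic everywhere. Average it over the substitutions $(\omega_1,\tv)\mapsto(Q\omega_1,a\tv)$ with $(Q,a)\in U(g)\times U(1)$. They commute with $\Gamma_\beta$, so (\ref{law}) is preserved. The average is holomorphic and invariant under $U(g)\times U(1)$, hence under $GL(g,\C)\times\C^*$. For fixed $\tau$ it is then a holomorphic function of $x_0$ on a compact surface. So it depends on $\tau$ only.

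Put $Y={\rm Im}\,\per$. We have $(Y^\gamma)^{-1}=JY^{-1}J^t-2\ii CJ^t$, so $\frac\pi4Y^{-1}$ satisfies (\ref{law}) as well. Since $d\per^\gamma=(J^t)^{-1}d\per\,J^{-1}$, the form
$$
\alpha={\rm tr}\Big\{\Big(\Lambda-\frac\pi4Y^{-1}\Big)d\per\Big\}
$$
descends to the manifold $\T/\Gamma(4)$. By Corollary \ref{cor} there is a non-constant holomorphic map from a compact Riemann surface $R$ to this manifold. In a local coordinate $s$ on $R$,
$$
d\alpha=\frac{\pi}{8\ii}\,{\rm tr}\big(Y^{-1}\overline{\per'}\,Y^{-1}\per'\big)\,ds\wedge d\bar s,\qquad\per'=\frac{d\per}{ds}\;.
$$
The trace is the squared norm of $Y^{-1/2}\per'Y^{-1/2}$, and by the Torelli theorem it is not identically zero. Thus $\int_Rd\alpha\neq0$, contrary to Stokes' theorem. $\Box$

\section{Sigma-functions with a prescribed singular set}
\label{prescribed}

We can now prove the main result. The characteristic may be odd or even, and singular spin structures are allowed.

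\begin{theorem}\label{main}
Let $g\geq3$, $w\in\Z$, and let $Z\subset\T$ be a proper closed analytic subset invariant under $\Gamma_\beta$. For $g=3,4$ assume that $Z$ is invariant under $\Gamma$.
\begin{enumerate}[(a)]
\item A sigma-function of weight $w$ outside $Z$ exists if and only if $Z$ contains a hypersurface.
\item In this case let $P_1,\dots,P_s$ be the irreducible hypersurfaces of $\Scal$ contained in the image of $Z$. The smallest degree of such a sigma-function equals the order of $\Theta+w\lambda$ in the group
$$
\Pic(\Scal)/\langle[P_1],\dots,[P_s]\rangle\;.
$$
The degree of every other one is a multiple of this order.
\end{enumerate}
\end{theorem}

{\it Proof.} (a) Necessity follows from Lemma \ref{criterion} and Proposition \ref{nogo}.

Conversely, let $P$ be the union of the hypersurfaces in $Z$. Its image in $M$ is algebraic by Corollary \ref{cor}; in particular $s$ is finite. By (F1) a positive multiple of $[P]$ is a multiple of $\lambda$. So $P$ is the zero set of a modular form $f_0$ for $\Gamma(2)$, of some weight $k'>0$. The product of the forms $(\det J_\gamma)^{-k'}f_0(\gamma\tau)$ over $\gamma\in\Gamma_\beta/\Gamma(2)$ is a modular form for $\Gamma_\beta$ with the same zero set. Let $f$ be a power of this product of weight $4k$ with $k\geq k_0$, and put
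\be
\Lambda=\Lambda_f,\qquad\varphi=f^{-(2w+1)/(8k)}\;.
\label{choice}
\ee
The function $\varphi^{-8k}=f^{2w+1}$ has the factor of automorphy $(\det J)^{4k(2w+1)}=j^{8k}(\det J)^{8kw}$. By Proposition \ref{exist} and Lemma \ref{criterion}, formula (\ref{general}) defines a sigma-function outside $Z$.

(b) Suppose that $n(\Theta+w\lambda)=\sum a_i[P_i]$. Then there is a meromorphic function $\Phi$ of type $(n,nw)$ with all zeros and poles in $P$. The choice $\Lambda=\Lambda_f$, $\varphi=\Phi^{-1/n}$ gives a sigma-function whose degree divides $n$.

Conversely, let $\sigma$ have degree $n$. By Lemma \ref{criterion}, $\Phi=\varphi^{-n}$ is a nowhere vanishing holomorphic function of type $(n,nw)$ on $\T\setminus Z$. We do not assume that it is meromorphic along $Z$. Let $a_i$ be its winding number along a small loop around a component of $P$ lying over $P_i$. This number does not depend on the component, because $j$ and $\det J$ have no zeros or poles on $\T$. Consider the bundle
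$$
H=n(\Theta+w\lambda)-\sum a_i[P_i]\;.
$$
As $\T$ is contractible and Stein, $H$ is given by a cocycle $e_\gamma$ of nowhere vanishing holomorphic functions on $\T$. Viewed as a section of $H$, the function $\Phi$ becomes a nowhere vanishing function $\Phi_0$ on $\T\setminus Z$ with $\Phi_0(\gamma\tau)=e_\gamma(\tau)\Phi_0(\tau)$ and with zero winding number around every component of $P$.

These small loops generate $H_1(\T\setminus Z,\Z)$, so $\Phi_0=e^h$ with $h$ single-valued. The difference $h(\gamma\tau)-h(\tau)$ is a branch of $\log e_\gamma$ on the connected set $\T\setminus Z$, and hence extends to $\T$. These branches form an additive cocycle, which means that $c_1(H)=0$. By (F2), $H=0$. Thus the order of $\Theta+w\lambda$ in the quotient group divides $n$. $\Box$

If the image of $Z$ in $\Scal$ is an irreducible hypersurface, then $\Lambda_f$ has a pole along it by Proposition \ref{nogo}. So for $g\geq5$ every irreducible hypersurface of $\Scal$ is the exact singular set of a sigma-function.

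The function (\ref{Esigma}) is the case $f=\Ecal$, $G_m=1$, $k=w=1$ of (\ref{choice}). Here (\ref{fG}) holds by definition, in every genus. The form $\Ecal$ is not identically zero, since it tends to $2^g$ when $\surf$ degenerates to a rational nodal curve.

\begin{corollary}\label{formula}
In the setting of Theorem \ref{main}, let $Z$ be the zero set of a modular form for $\Gamma_\beta$ of weight $k>0$ whose divisor is reduced on $\T$ and irreducible on $\Scal$. Then the smallest degree of a sigma-function of weight $w$ outside $Z$ is
$$
\frac{8k}{\gcd(k,8w+4)}\;.
$$
\end{corollary}

{\it Proof.} We need the smallest $n$ such that $n(\Theta+w\lambda)=ak\lambda$ for some $a\in\Z$. This equality gives a nowhere vanishing holomorphic function on $\T$ of type $(n,nw-ak)$. By Corollary \ref{cor}, applied to its eighth power, the function is constant and $n(w+1/2)=ak$. Then $j^n(\det J)^{nw-ak}=1$, and the twist (\ref{twist}) shows that $8$ divides $n$. Conversely, these two conditions imply the equality, since $8\Theta=4\lambda$. With $n=8n'$ they say that $k$ divides $n'(8w+4)$. $\Box$

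\section{The root of unity for a generic surface}
\label{root}

We return to the function (\ref{KSsigma}) on the set $\Fcal\neq0$, for $g\geq3$. By (F4), $\Fcal=G^2$, where $G$ is holomorphic on $\T$ and has a reduced divisor. By (\ref{thgam}), $G$ is a modular form of the integer weight $N/4$ up to a character of $\Gamma$. This character is trivial because $\Gamma$ is perfect.

Let $\ell$ be a path from $\tau$ to $\gamma\tau$ which avoids the zeros of $G$. Choose a branch of $\log\det J$, and define an eighth root of unity $\xi$ and an integer $\kappa$ by
$$
j=\xi\,e^{\frac12\log\det J},\qquad\int_\ell d\log G=\frac N4\log\det J+2\pi\ii\kappa\;.
$$

\begin{theorem}\label{generic}
For $g\geq3$ the multiplier of $\sigma_\chi$ along $\ell$ is $\rho(\ell)=\xi\,e^{-12\pi\ii\kappa/N}$. The degree of $\sigma_\chi$ is exactly
$$
n_g={\rm lcm}\Big(8,\frac{N}{\gcd(N,6)}\Big)\;.
$$
For $g\geq5$ the degree of every odd sigma-function of weight one outside the theta-null divisor is a multiple of $n_g$.
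\end{theorem}

{\it Proof.} Along $\ell$ the factor $\varphi=G^{-6/N}$ is multiplied by $\exp\{-\frac32\log\det J-12\pi\ii\kappa/N\}$. Substituting this in (\ref{rho}) with $w=1$ gives the formula for $\rho$.

All multipliers therefore lie in the group generated by $e^{\pi\ii/4}$ and $e^{12\pi\ii/N}$, which has order $n_g$. A small loop around the divisor of $G$ has $\xi=1$ and $\kappa=1$. A path realizing the twist (\ref{twist}) has $\xi=e^{\pi\ii/4}$, if we take $\log\det J=0$. These two multipliers generate the whole group.

Now let $g\geq5$. By (F4) the reduced zero set of $\theta[m]$ has class $\lambda/4$ modulo torsion on $\T/\Gamma(2)$. By (F1) and Corollary \ref{cor}, the class of each of its components is a positive integer multiple of $\lambda/4$. So it has only one component. For odd $\beta$, the group $\Gamma_\beta/\Gamma(2)$ is the orthogonal group of a quadratic form $q$ on $(\Z/2)^{2g}$, and the even characteristics correspond to the vectors with $q=1$. By Witt's theorem the group permutes them transitively. Hence the divisor of $G$ is irreducible on $\Scal$. Corollary \ref{formula} with $k=N/4$ and $w=1$ gives the smallest degree $8k/\gcd(k,12)=n_g$, and Theorem \ref{main}(b) completes the proof. $\Box$

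For $g=3,4,5,6$ the degree is $24$, $136$, $88$, $1040$, while $8N$ equals $288$, $1088$, $4224$, $16640$. By the last statement of the theorem, the exponential growth of $n_g$ is forced by the singular set. In weight one it can be avoided only by changing this set, as in (\ref{Esigma}).

\section{Odd sigma-function of a surface with a marked point}
\label{marked}

Let $g\geq1$, and let $\chi$ be an odd spin structure with characteristic $\beta$. If $h^0(\chi)=1$, denote by $D_\chi$ the positive divisor of $\chi$. The condition
\be
H^0(\chi(-x_0))=0
\label{domain}
\ee
means that $h^0(\chi)=1$ and $x_0\notin D_\chi$. A non-zero tangent vector $\tv$ at $x_0$ defines the derivative $\partial_\tv=\sum_iv_i^0(\tv)\,\partial/\partial u_i$. Put $\vartheta(u)=\theta[\beta]((2\omega_1)^{-1}u|\per)$, and let subscripts on $\vartheta$ denote derivatives with respect to the $u_i$ at $u=0$.

\begin{theorem}\label{pointed}
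Under the condition (\ref{domain}) there is exactly one function $\hat\sigma$ of the form (\ref{shape}) such that
\be
\partial_\tv\hat\sigma(u)=1+O(|u|^4)\;.
\label{norm}
\ee
It does not depend on the canonical basis of cycles, and it is holomorphic in $(u,\tau,\omega_1,x_0,\tv)$ on the whole domain (\ref{domain}). If the basis of differentials satisfies $v^0_i(\tv)=\delta_{i1}$, then $\hat\sigma(u)=\vartheta_1^{-1}\exp(\frac12u^t\eta_1\omega_1^{-1}u)\,\vartheta(u)$ with
\be
(\eta_1\omega_1^{-1})_{ij}=-\frac{\vartheta_{1ij}}{\vartheta_1}
+\frac{\vartheta_{11i}\vartheta_j+\vartheta_{11j}\vartheta_i}{2\vartheta_1^2}
-\frac{\vartheta_{111}\vartheta_i\vartheta_j}{3\vartheta_1^3}\;.
\label{eta}
\ee
\end{theorem}

{\it Proof.} The statement is compatible with the substitution $(u,\omega_1)\mapsto(Qu,Q\omega_1)$. The canonical system has no base points, so we may assume $v_i^0(\tv)=\delta_{i1}$, and locally such a basis can be chosen holomorphically. The differential $\sum\vartheta_iv_i^0$ has the divisor $2D_\chi$ \cite{Fay}. Its value on $\tv$ is $\vartheta_1$, so $\vartheta_1\neq0$.

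The constant term of (\ref{norm}) gives $c=1/\vartheta_1$. The function $\partial_\tv\hat\sigma$ is even, so it remains to cancel its quadratic term. Write $K=\eta_1\omega_1^{-1}$, $l_i=\vartheta_i/\vartheta_1$ and $r_{ij}=\vartheta_{1ij}/\vartheta_1$; thus $l_1=1$. The condition becomes
$$
r_{ij}+K_{ij}+K_{1i}l_j+K_{1j}l_i=0\;.
$$
For $i=j=1$ it gives $K_{11}=-r_{11}/3$. For $j=1$ it then gives $K_{1i}=-r_{1i}/2+r_{11}l_i/6$. Substituting these values, we obtain (\ref{eta}) as the unique solution. This also proves holomorphy.

By (\ref{thgam}), the set of all functions of $u$ of the form (\ref{shape}) is the same for every canonical basis of cycles. Condition (\ref{norm}) does not involve the cycles. Invariance therefore follows from uniqueness. $\Box$

The distinguished basis of \cite{KS} satisfies $v_i^0(\tv)=\delta_{i1}$ for $\tv=\partial/\partial\zeta$, where $\zeta$ is the local parameter. For $g=1$ formula (\ref{eta}) becomes $\omega_1\eta_1=-\theta_1'''/(12\theta_1')$, and $\hat\sigma$ is the Weierstrass function. Thus $\hat\sigma$ has all of the properties A--E on the domain (\ref{domain}). Every Riemann surface has an odd spin structure with $h^0=1$ \cite{Fay}, so every surface occurs in this domain.

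Odd spin structures with $h^0>1$ form a subset of codimension at least three in $\Scal$ \cite{Teix2}. Hence the only hypersurface excluded by (\ref{domain}) is $x_0\in D_\chi$. It is the smallest possible one in the following sense.

\begin{proposition}
Let $g\geq3$, let $\beta$ be odd, and let $W$ be a proper closed algebraic subset of the universal curve over $\Scal$ which does not contain the preimage of a hypersurface of $\Scal$. Suppose that a function of the form (\ref{shape}), with $c\neq0$, is holomorphic in $(\tau,\omega_1,x_0,\tv)$ outside $W$, and is modular invariant up to factors independent of $u$. Then $W$ contains at least $g-1$ points of the generic surface. If it contains exactly $g-1$ points, they form the divisor $D_\chi$.
\end{proposition}

{\it Proof.} The matrix $\Lambda$ is holomorphic outside $W$ and satisfies (\ref{law}). By Proposition \ref{nogo}, $W$ contains an irreducible hypersurface. By assumption this hypersurface dominates $\Scal$. It therefore cuts out on the generic curve a non-zero reduced divisor defined over the function field of $\Scal$.

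By (F3) the class of this divisor is $\chi^a\otimes\varepsilon$ with $\varepsilon^2$ trivial, and $\varepsilon$ must be fixed by $\Gamma_\beta/\Gamma(2)$. This orthogonal group fixes no non-zero vector, so $\varepsilon$ is trivial. The divisor thus consists of $a(g-1)$ points with $a\geq1$. For $a=1$ it equals $D_\chi$, since generically $h^0(\chi)=1$. $\Box$

\section{The hyperelliptic case}
\label{sechyper}

Consider the curves $\nu^2=\prod_{i=1}^{2g+2}(x-p_i)$ with the basis $v_i^0=x^{g-i}dx/\nu$. The non-vanishing theta-constants correspond to the $N=\frac12\binom{2g+2}{g+1}$ partitions of the branch points into two halves. By Thomae's formula \cite{Tata}, $\theta[m]^4$ is a constant multiple of $(\det2\omega_1)^2\prod(p_i-p_j)$, where the product runs over pairs lying in the same half. A given pair lies in the same half for a fraction $g/(2g+1)$ of the partitions. Therefore (\ref{KSsigma}) becomes
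\be
\sigma_\chi(u)={\rm const}\cdot(\det2\omega_1)^{-1/2}\prod_{i<j}(p_i-p_j)^{-\frac{3g}{4(2g+1)}}\;e^{2z^t\Lambda z}\,\theta[\beta](z|\per)\;.
\label{hypsigma}
\ee
(The exponent of the differences is misprinted in \cite{KS} as $-3/8$.)

A non-singular odd spin structure corresponds to a partition of the branch points into a set $I$ of $g-1$ points and its complement \cite{Tata}. The braid group of the branch points maps onto the hyperelliptic mapping class group \cite{FM}. So the multipliers of $\sigma_\chi$ on the hyperelliptic locus form a character $\rho$ of the group of braids preserving $I$.

\begin{theorem}\label{hyper}
Put $\epsilon=\exp\frac{2\pi\ii}{8(2g+1)}$. A positive half-twist along an arc with both ends in $I$, or both ends outside $I$, has the multiplier $\epsilon^{1-g}$. A positive full twist along an arc with exactly one end in $I$ has the multiplier $\epsilon^{-6g}$. These values determine $\rho$. It is trivial for $g=1$, and for $g\geq2$ its order is
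$$
\frac{8(2g+1)}{\gcd(g-1,6)}\;.
$$
\end{theorem}

{\it Proof.} The pure braid group is generated by full twists along arcs, and the permutations preserving $I$ are generated by transpositions. So the listed braids generate the group.

Let an arc join $p_1$ and $p_2$. A change of cycles multiplies $\sigma_\chi$ by a constant and does not affect its monodromy. We may therefore take the cycle lying over the arc as $a_1$. We may also shrink the arc, so that the twist rotates a small difference $p_1-p_2$. As $p_1-p_2\to0$, the matrix $\omega_1$ tends to an invertible limit, and $\per-\frac{1}{\pi\ii}\log(p_1-p_2)E_{11}$ stays holomorphic (\cite{Fay}, Chapter III).

Under a half-twist, then, $\per$ increases by $E_{11}$, while $(\det2\omega_1)^{-1/2}$, $z$ and $\Lambda$ return to their initial values. The product in (\ref{hypsigma}) is multiplied by $\epsilon^{-3g}$.

If both ends lie on the same side of the partition, the Dehn twist preserves $\beta$. The first entry of $\beta_1$ is then $1/2$, and (\ref{twist}) contributes $e^{\pi\ii/4}=\epsilon^{2g+1}$. The multiplier is $\epsilon^{1-g}$. If the ends lie on different sides, the Dehn twist changes $\beta$, so this entry is $0$. The full twist then leaves $\theta[\beta]$ unchanged, and the multiplier is $\epsilon^{-6g}$.

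For $g=1$ the set $I$ is empty, and only the first case occurs. For $g\geq2$ both cases occur, and the image of $\rho$ is generated by $\epsilon^d$ with $d=\gcd(g-1,6g)=\gcd(g-1,6)$. This number divides $8(2g+1)$, which gives the order. $\Box$

For $g=1$ we recover the absence of the root of unity. For $g=2$ every surface is hyperelliptic, and the degree $40$ agrees with both formulas in (\ref{degrees}).

\section{Open questions}

The extra assumption for $g=3,4$ in Theorem \ref{main} serves only to present a hypersurface as the zero set of a modular form. It can be dropped whenever $\Pic(\Scal)$ has rank one. Our proof also gives no bound for the constant $k_0(g)$, which controls the order of the pole of $\Lambda_f$. It would be useful to know the smallest order of this pole along a given hypersurface.

Theorem \ref{main} concerns open subsets of the whole moduli space. For surfaces carrying a holomorphic differential with a zero of order $2g-2$, which include the $(n,s)$-curves, it does not decide whether a single sigma-function can be holomorphic on the entire family.

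\end{document}
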